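\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\RR{{\mathbb R}}

\def\aa{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\ee{{\mathbf e}}
\def\pp{{\mathbf p}}
\def\vv{{\mathbf v}}
\def\baa{\bar{\mathbf{a}}}
\def\bee{\bar{\mathbf{e}}}

\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\fb{\mathfrak{b}}

\def\tF{\widetilde{F}}
\def\Ml{\text{{\sf $A$-GrMod$_{\theta}$}}}
\def\DMod{{\text{\sf $\mathcal{D}$-Mod}}}
\def\btors{{\text{\sf $\mathfrak{b}$-Tors}}}
\def\hsigma{\widehat{\sigma}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GK}{GKdim}

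\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[$\cD$-modules on toric varieties by a change of variables]
{$\cD$-modules on Smooth Toric Varieties \\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth toric variety and let $A$ be the Weyl algebra of
its Cox ring.  Musta\c{t}\v{a}, Smith, Tsai and Walther identified
$\cD$-modules on $X$ with graded $A$-modules that satisfy the Euler
relations, taken modulo irrelevant torsion.  We give a short proof
that uses neither descent nor any earlier result on toric differential
operators.  On each chart, a monomial substitution moves the grading
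onto the invertible variables, and the problem becomes that of
restricting polynomials to a linear subspace.  The same computation
yields their description of characteristic varieties.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth toric variety $X$ over an algebraically closed field $k$
of characteristic zero.  Its homogeneous coordinate ring $S$ is a
polynomial ring graded by $\Cl(X)$, and the fan of $X$ singles out a
monomial ideal $\fb \subseteq S$.  A module is $\fb$-torsion when each
of its elements is killed by a power of $\fb$.  By a theorem of
Cox~\cite{cox}, quasi-coherent sheaves on $X$ are the same as graded
$S$-modules modulo $\fb$-torsion.

Musta\c{t}\v{a}, Smith, Tsai and Walther~\cite{mstw} found the
counterpart of this theorem for the category $\DMod$ of left modules
over the sheaf $\cD$ of differential operators.  The role of $S$ passes
to its Weyl algebra $A$, which contains an Euler operator $\theta_{u}$
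for each $u \in \Cl(X)^{\vee} = \Hom(\Cl(X), \ZZ)$.  Let $\Ml$ be the
category of graded left $A$-modules in which every homogeneous element
$f$ satisfies the \emph{Euler relations}
\begin{equation} \label{eqn:euler}
\theta_{u} \cdot f = \langle u, \deg f \rangle \, f
\qquad \text{for all $u \in \Cl(X)^{\vee}$,}
\end{equation}
and let $\btors$ be its Serre subcategory of $\fb$-torsion modules.
The purpose of this note is to give a simpler proof of their main
theorem.

\begin{theorem}[{\cite[Theorem~1.1]{mstw}}] \label{thm:main}
Sheafification $F \mapsto \tF$ induces an equivalence of categories
$\Ml / \btors \longrightarrow \DMod$.
\end{theorem}

The proof has two steps.  On a chart of $X$, we multiply each
non-invertible variable by a unit so that it acquires degree zero.
After this substitution, the map from degree zero operators to $\cD$
is the restriction of polynomials to a linear subspace, tensored with
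an identity map.  The equations of the subspace are the Euler operators
(Proposition~\ref{prop:chart}).  We then write the inverse functor as
the kernel of one $A$-linear map between finite direct sums.  It takes
values in $\Ml$ by construction, and it is an inverse because
localization is exact (Theorem~\ref{thm:functors}).

The first step keeps track of the order of operators, so it also leads
to the second theorem of \cite{mstw}.  Set $T = \Hom(\Cl(X), k^{*})$.

\begin{theorem}[{\cite[Theorem~1.2]{mstw}}] \label{thm:char}
Let $F \in \Ml$ be finitely generated, and let $\Ch(F)^{\circ}$ be the
part of its characteristic variety lying over $\Spec(S) \setminus
\Var(\fb)$.  Then $T$ acts freely on $\Ch(F)^{\circ}$, with geometric
quotient $\Ch(\tF)$.
\end{theorem}

We know of two earlier routes to Theorem~\ref{thm:main}.  The proof in
\cite{mstw} rests on a local isomorphism due to Musson~\cite{musson}.
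Following Musson and Jones~\cite{jones}, it describes the two rings of
operators weight by weight through ideals of sets of lattice points,
computes the Zariski closures of these sets, and checks that certain
ideals are radical.  It then builds the $A$-action from the sheaves
$\cO(\alpha) \otimes \cD$, and concludes by Cox's theorem and a local
cohomology sequence.  None of these steps is needed below.

The other route is equivariant descent.  One shows that $\Spec(S)
\setminus \Var(\fb)$ is a principal $T$-bundle over $X$, and invokes
the theorem that $\cD$-modules on the base are strongly equivariant
$\cD$-modules on the total space; see Beilinson and
Bernstein~\cite{bb}.  One then translates equivariance into
\eqref{eqn:euler} and extends across $\Var(\fb)$.  El~Haloui and
Rumynin~\cite[Section~2]{er} argue in this way for projective stacks.
This route is brief once the descent theorem is granted, but that
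theorem contains the comparison of differential operators which is the
heart of the matter.  Our proof has the same geometry behind it.
However, it makes the comparison directly, and it uses no group action,
quotient construction, equivariant sheaf or flat descent.  It also
never trivializes the bundle, which need not be possible in the Zariski
topology (Example~\ref{ex:torsion}).  Beyond the definitions, its only
inputs are localization and the normal form of a differential operator
in coordinates.

Several ingredients are borrowed.  The statement of
Proposition~\ref{prop:chart}(2) is Musson's.  Invertible monomials of
prescribed degree are used in \cite{cox} and \cite{mstw}, and
recovering a graded module from its degree zero part is the easiest
case of Dade's theorem on strongly graded rings~\cite{dade}.  Monomial
coordinates on the open torus are applied to equivariant $D$-modules by
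Berkesch, Matusevich and Walther~\cite{bmw}.  Localizing the kernel
that computes global sections is the classical argument for
quasi-coherent sheaves on projective space.  What we contribute is the
resulting proof; the theorems themselves are not new.

Section~2 fixes notation.  Section~3 carries out the computation on a
chart, and Section~4 deduces Theorem~\ref{thm:main}, together with its
versions for right modules and for coherent modules.  Section~5 treats
Theorem~\ref{thm:char}, the dimension formula and holonomic modules.
The computation of the global twisted differential operators and the
comparison of left and right modules in \cite{mstw} are separate
results, which we neither use nor reprove.

\section{Background}

Our hypotheses on $k$ and $X$ are those of \cite{mstw}.  In particular,
$X$ need not be complete or quasi-projective, and $\Cl(X)$ may have
torsion.

\subsection*{Toric varieties}
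Let $\Delta$ be the fan of $X$, in a lattice $N$ of rank $n$.  The
primitive generators $\vv_{1}, \dotsc, \vv_{d}$ of its rays are assumed
to span $N \otimes \RR$.  Smoothness means that the $\vv_{i}$ lying in
any one cone extend to a basis of $N$.  The class group is the cokernel
of the injection
\[
\iota \colon N^{\vee} \longrightarrow \ZZ^{d}, \qquad
\iota(\pp) = \textstyle\sum_{i} \langle \pp, \vv_{i} \rangle \ee_{i},
\]
and $\baa$ denotes the class of $\aa \in \ZZ^{d}$.  We grade $S =
k[x_{1}, \dotsc, x_{d}]$ by $\deg x^{\aa} = \baa$.  The ideal $\fb$ is
generated by the monomials $x^{\hsigma} = \prod_{\vv_{i} \notin \sigma}
x_{i}$ for $\sigma \in \Delta$.

Given a graded $S$-module $F$, write $F_{\sigma}$ for its localization
at $x^{\hsigma}$, and $F_{\sigma,\alpha}$ for the part of $F_{\sigma}$
of degree $\alpha \in \Cl(X)$.  Thus $(F_{\sigma})_{\rho} = F_{\sigma
\cap \rho}$.  As $\Delta$ is finite, $F$ is $\fb$-torsion exactly when
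all the $F_{\sigma}$ vanish.  The affine charts of $X$ are $U_{\sigma}
= \Spec S_{\sigma,0}$.  Each face $\tau$ of $\sigma$ equals $\sigma
\cap \pp^{\perp}$ for some $\pp \in \sigma^{\vee} \cap N^{\vee}$, and
then
\begin{equation} \label{eqn:face}
F_{\tau} = F_{\sigma}[x^{-\iota(\pp)}], \qquad
x^{\iota(\pp)} \in S_{\sigma,0} .
\end{equation}
Hence $\tF(U_{\sigma}) = F_{\sigma,0}$ defines a quasi-coherent sheaf
$\tF$.  The sheaf $\cO(\alpha)$ has sections $S_{\sigma,\alpha}$ over
$U_{\sigma}$.

\subsection*{Weyl algebra}
Let $D(R)$ denote the ring of $k$-linear differential operators on $R$,
so that $A = D(S)$.  The ring $A_{\sigma} = D(S_{\sigma})$ is the left
and right Ore localization of $A$ at the powers of $x^{\hsigma}$.
Therefore $F_{\sigma}$ is an $A_{\sigma}$-module whenever $F$ is an
$A$-module.  An operator has degree $\alpha$ if it raises degrees by
$\alpha$.

The Euler operator $\theta_{u} = \sum_{i} \langle u, \bee_{i} \rangle
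x_{i} \partial_{i}$ acts on $S_{\sigma,\alpha}$ as the scalar $\langle
u, \alpha \rangle$.  Consequently
\begin{equation} \label{eqn:commutator}
\theta_{u} P - P \theta_{u} = \langle u, \alpha \rangle P
\qquad \text{for $P \in A_{\sigma,\alpha}$.}
\end{equation}
So if $f$ satisfies \eqref{eqn:euler}, then $Pf$ does too.  In other
words, \emph{the Euler relations for a graded $A_{\sigma}$-module can
be checked on homogeneous generators}.

For a lattice $L$, let $k[L]$ be its group algebra and let $W_{L} =
\Sym \Hom(L,k)$ be the ring of polynomial functions on $L$.  An element
$g \in W_{L}$ acts on $k[L]$ by $x^{\aa} \mapsto g(\aa) x^{\aa}$.  If
$k[z] = k[z_{1}, \dotsc, z_{m}]$, then composition of operators gives
an identification of vector spaces
\begin{equation} \label{eqn:normal}
D\big( k[z] \otimes k[L] \big) = D(k[z]) \otimes k[L] \otimes W_{L} .
\end{equation}
The order filtration on the left corresponds to the filtration by order
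in $D(k[z])$ plus degree in $W_{L}$.  This is the usual normal form: if
$k[L] = k[y_{1}^{\pm 1}, \dotsc, y_{r}^{\pm 1}]$, then every operator
is uniquely a combination, with functions as left coefficients, of
monomials in the $\partial / \partial z_{i}$ and the $y_{j} \, \partial
/ \partial y_{j}$.

\subsection*{$\cD$-modules}
The sheaf $\cD$ is quasi-coherent, and $\cD(U_{\sigma}) =
D(S_{\sigma,0})$.  All $\cD$-modules are required to be quasi-coherent
over $\cO$.  To make a quasi-coherent sheaf $\cF$ into a $\cD$-module
is thus to extend the action of $\cO(U_{\sigma})$ on each
$\cF(U_{\sigma})$ to $\cD(U_{\sigma})$, compatibly with restriction to
faces.  The $\cD$-module is coherent when each $\cF(U_{\sigma})$ is
finitely generated over $\cD(U_{\sigma})$.

\section{Differential Operators on a Chart}

An operator of degree zero on $S_{\sigma}$ preserves $S_{\sigma,0}$.
Restricting it to this subring defines a ring homomorphism
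\[
\varphi_{\sigma} \colon A_{\sigma,0} \longrightarrow \cD(U_{\sigma}),
\]
and these homomorphisms commute with passage to faces.

\begin{proposition} \label{prop:chart}
Let $\sigma \in \Delta$.
\begin{enumerate}
\item For each $\alpha \in \Cl(X)$, the ring $S_{\sigma}$ contains a
unit $t_{\alpha}$ of degree $\alpha$.
\item The map $\varphi_{\sigma}$ is surjective, with kernel $\sum_{u}
A_{\sigma,0} \, \theta_{u}$.  For each $j$, it maps the operators of
order at most $j$ onto the operators of order at most $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Number the rays so that $\vv_{1}, \dotsc, \vv_{m}$ are the ones in
$\sigma$, and put $L = \ZZ \ee_{m+1} \oplus \dotsb \oplus \ZZ \ee_{d}$.
By smoothness, there are $\pp_{1}, \dotsc, \pp_{m} \in N^{\vee}$ with
$\langle \pp_{i}, \vv_{j} \rangle = \delta_{ij}$ for $i, j \leq m$.
The monomial $z_{i} = x^{\iota(\pp_{i})}$ has degree zero and equals
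$x_{i} x^{\aa_{i}}$ for some $\aa_{i} \in L$.  Thus $\bee_{i} =
-\baa_{i}$ for $i \leq m$, so $L$ maps onto $\Cl(X)$.  This proves (1).

Let $K$ be the kernel of $L \to \Cl(X)$.  Replacing each $x_{i}$ with
$i \leq m$ by $z_{i}$, we obtain
\[
S_{\sigma} = k[z] \otimes k[L], \qquad
S_{\sigma,0} = k[z] \otimes k[K].
\]
In \eqref{eqn:normal}, the factors $D(k[z])$ and $W_{L}$ consist of
operators of degree zero.  Therefore
\begin{align*}
A_{\sigma,0} &= D(k[z]) \otimes k[K] \otimes W_{L} , \\
\cD(U_{\sigma}) &= D(k[z]) \otimes k[K] \otimes W_{K} ,
\end{align*}
and $\varphi_{\sigma}$ sends $P \otimes x^{\aa} \otimes g$ to $P
\otimes x^{\aa} \otimes g|_{K}$.  Since $k$ has characteristic zero,
the sequence
\[
0 \longrightarrow \Cl(X)^{\vee} \otimes k \longrightarrow \Hom(L,k)
\longrightarrow \Hom(K,k) \longrightarrow 0
\]
is exact.  Hence $W_{L} \to W_{K}$ is surjective in each polynomial
degree, and its kernel is generated by the linear forms $\aa \mapsto
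\langle u, \baa \rangle$.  As an operator, this form multiplies
$z^{\bb} x^{\aa}$, which has degree $\baa$, by $\langle u, \baa
\rangle$.  So it equals $\theta_{u}$, and (2) follows.
\end{proof}

\begin{corollary} \label{cor:chart}
The functors $M \mapsto M_{0}$ and $E \mapsto A_{\sigma}
\otimes_{A_{\sigma,0}} E$ are inverse equivalences between graded
$A_{\sigma}$-modules satisfying the Euler relations and
$\cD(U_{\sigma})$-modules.  Moreover, the natural map $S_{\sigma}
\otimes_{S_{\sigma,0}} E \to A_{\sigma} \otimes_{A_{\sigma,0}} E$ is
bijective.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:chart}, a $\cD(U_{\sigma})$-module is the same
as an $A_{\sigma,0}$-module killed by all $\theta_{u}$.  Since the
Euler relations can be checked on generators, both functors take values
in the stated categories.  The units $t_{\alpha}$, with $t_{0} = 1$,
form a basis of $A_{\sigma}$ as a right $A_{\sigma,0}$-module and a
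basis of $S_{\sigma}$ over $S_{\sigma,0}$.  So both tensor products
equal $\bigoplus_{\alpha} t_{\alpha} \otimes E$, with degree zero part
$E$.  Finally, the multiplication map $A_{\sigma}
\otimes_{A_{\sigma,0}} M_{0} \to M$ is bijective because each
$t_{\alpha} \colon M_{0} \to M_{\alpha}$ is.
\end{proof}

The argument does not need $K$ to be a direct summand of $L$, which is
why torsion in $\Cl(X)$ requires no separate treatment.

\begin{example} \label{ex:torsion}
Let the maximal cones of $\Delta$ be the rays through $(1,0)$ and
$(1,2)$, so that $\Cl(X) = \ZZ/2\ZZ$ and $X = (\AA^{2} \setminus \{0\})
/ \{\pm 1\}$.  For the first ray, we may take $z = x_{1}x_{2}$.  Then
$K = 2L$, and $\Spec S_{\sigma} \to U_{\sigma}$ is the connected double
cover given by $k[z, x_{2}^{\pm 2}] \subset k[z, x_{2}^{\pm 1}]$.  It
is not Zariski locally trivial.  Nevertheless $W_{L} = W_{K}$, and
$\varphi_{\sigma}$ is an isomorphism.
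\end{example}

\section{$\cD$-modules}

It remains to pass from the charts to $X$.  As in \cite{mstw}, for a
left $\cD$-module $\cF$ we set
\[
\Gamma_{L}(\cF) = \bigoplus_{\alpha \in \Cl(X)}
H^{0}\big( X, \cO(\alpha) \otimes \cF \big).
\]
For a right $\cD$-module $\cG$, we define $\Gamma_{R}(\cG)$ in the same
way from the sheaves $\cG \otimes \cO(\alpha)$.  The Euler relations
for right $A$-modules read $g \cdot \theta_{u} = - \langle u, \deg g
\rangle \, g$.

\begin{theorem} \label{thm:functors}
Sheafification is an exact functor $\Ml \to \DMod$, and $\Gamma_{L}$ is
a left exact functor in the opposite direction.  There are natural
morphisms
\[
\widetilde{\Gamma_{L}(\cF)} \longrightarrow \cF
\qquad \text{and} \qquad
F \longrightarrow \Gamma_{L}(\tF).
\]
The first is an isomorphism, and the second has $\fb$-torsion kernel
and cokernel.  The same holds for right modules, with $\Gamma_{R}$ in
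place of $\Gamma_{L}$.
\end{theorem}

\begin{proof}
Let $F \in \Ml$.  The $A_{\sigma}$-module $F_{\sigma}$ is generated by
the image of $F$, so it satisfies the Euler relations.  By
Corollary~\ref{cor:chart}, $F_{\sigma,0}$ is a
$\cD(U_{\sigma})$-module.  The surjections $\varphi_{\sigma}$ commute
with passage to faces, so $\tF$ is a $\cD$-module.  Each functor $F
\mapsto F_{\sigma,0}$ is exact, and hence so is sheafification.

Now let $\cF \in \DMod$.  By Corollary~\ref{cor:chart},
\[
M^{\sigma} = A_{\sigma} \otimes_{A_{\sigma,0}} \cF(U_{\sigma})
= S_{\sigma} \otimes_{S_{\sigma,0}} \cF(U_{\sigma})
\]
is an object of $\Ml$.  For a face $\tau$ of $\sigma$, the first
expression gives an $A$-linear restriction map $M^{\sigma} \to
M^{\tau}$.  The second expression and the quasi-coherence of $\cF$ show
that, for every $\rho \in \Delta$, restriction induces an isomorphism
\begin{equation} \label{eqn:localize}
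(M^{\sigma})_{\rho}
= S_{\sigma \cap \rho} \otimes_{S_{\sigma,0}} \cF(U_{\sigma})
\xrightarrow{\;\; \cong \;\;} M^{\sigma \cap \rho}.
\end{equation}
In the category $\Ml$, form the kernel
\[
M = \Ker \bigg( \bigoplus_{\sigma \in \Delta} M^{\sigma}
\longrightarrow \bigoplus_{\sigma, \tau \in \Delta} M^{\sigma \cap
\tau} \bigg)
\]
of the map sending $(m_{\sigma})$ to $(m_{\sigma}|_{\sigma \cap \tau} -
m_{\tau}|_{\sigma \cap \tau})$.  The degree $\alpha$ part of
$M^{\sigma}$ is $H^{0}(U_{\sigma}, \cO(\alpha) \otimes \cF)$, so $M =
\Gamma_{L}(\cF)$ by the sheaf axiom.  This makes $\Gamma_{L}$ a functor
to $\Ml$.  It is left exact because each $\cF \mapsto M^{\sigma}$ is
exact.

We claim that the projection $M \to M^{\rho}$ induces an isomorphism of
graded $A_{\rho}$-modules
\begin{equation} \label{eqn:claim}
M_{\rho} \xrightarrow{\;\; \cong \;\;} M^{\rho}.
\end{equation}
Localization commutes with kernels and direct sums.  By
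\eqref{eqn:localize}, an element of $M_{\rho}$ is therefore a family of
elements $m_{\sigma} \in M^{\sigma \cap \rho}$ such that $m_{\sigma}$
and $m_{\tau}$ agree in $M^{\sigma \cap \tau \cap \rho}$.  The
conditions with $\tau = \rho$ say that each $m_{\sigma}$ is the
restriction of $m_{\rho}$, and they imply all the others.  This proves
the claim.

In degree zero, the maps \eqref{eqn:claim} are $\cD(U_{\rho})$-linear
and commute with restriction.  They give the natural isomorphism
$\widetilde{\Gamma_{L}(\cF)} \to \cF$.  If $\cF = \tF$, then
Corollary~\ref{cor:chart} identifies $M^{\sigma}$ with $F_{\sigma}$,
and the localization maps $F \to F_{\sigma}$ define a natural
$A$-linear map $F \to M$.  By \eqref{eqn:claim}, this map becomes
bijective after localizing at any $\rho \in \Delta$.  Its kernel and
cokernel are therefore $\fb$-torsion.

For right modules, \eqref{eqn:commutator} again shows that the Euler
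relations can be checked on generators, and that the $\theta_{u}$ are
central in $A_{\sigma,0}$.  The $t_{\alpha}$ are also a basis of
$A_{\sigma}$ as a left $A_{\sigma,0}$-module.  So
Corollary~\ref{cor:chart} and the argument above apply with the tensor
factors reversed, taking $M^{\sigma} = \cG(U_{\sigma})
\otimes_{A_{\sigma,0}} A_{\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quotient $\Ml / \btors$ is obtained by inverting the morphisms with
$\fb$-torsion kernel and cokernel.  Sheafification is exact and kills
$\fb$-torsion modules, so it factors through this quotient.  By
Theorem~\ref{thm:functors}, the composite of $\Gamma_{L}$ with the
quotient functor is a quasi-inverse.
\end{proof}

Finite generation is handled as in \cite{cox} and \cite{mstw}.

\begin{corollary} \label{cor:coherent}
A left $\cD$-module is coherent if and only if it is isomorphic to
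$\tF$ for a finitely generated $F \in \Ml$.  One can choose $F$ without
$\fb$-torsion.  The same is true of right modules.
\end{corollary}

\begin{proof}
If elements $f_{i}$ of degrees $\alpha_{i}$ generate $F$, then the
$t_{-\alpha_{i}} f_{i}$ generate $F_{\sigma,0}$ over $A_{\sigma,0}$.
Conversely, let $\cF$ be coherent.  For each $\sigma$, write a finite
set of generators of $\cF(U_{\sigma}) = \Gamma_{L}(\cF)_{\sigma,0}$ as
fractions with homogeneous numerators.  The $A$-submodule $F \subseteq
\Gamma_{L}(\cF)$ generated by all these numerators satisfies $\tF \cong
\cF$.  It has no $\fb$-torsion, since it lies in $\bigoplus_{\sigma}
M^{\sigma}$ and $x^{\hsigma}$ acts invertibly on $M^{\sigma}$.  The
argument for right modules is symmetric.
\end{proof}

\section{The Characteristic Variety}

The order filtration of $A$ has associated graded ring $S' = k[x_{1},
\dotsc, x_{d}, \xi_{1}, \dotsc, \xi_{d}]$, which is $\Cl(X)$-graded by
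$\deg \xi_{i} = - \deg x_{i}$.  This grading defines the action on
$\Spec S'$ of the group $T$, whose dimension is $d-n$.  Distinct
classes give distinct characters of $T$.  Hence the invariants are the
elements of degree zero, and the $T$-stable ideals are the homogeneous
ones.

An exhaustive filtration $F^{0} \subseteq F^{1} \subseteq \dotsb$ of a
module, compatible with the filtration of the ring, is \emph{good} if
$\gr F$ is finitely generated.  The reduced support of $\gr F$ is then
independent of the filtration.  It is the characteristic variety
$\Ch(F)$, and $\dim F$ means $\dim \Ch(F)$.  For a coherent
$\cD$-module $\cF$, the same definition on each chart gives $\Ch(\cF)
\subseteq T^{*}X$ and $\dim \cF$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Choose finitely many homogeneous generators $f_{i}$ of $F$, of degrees
$\alpha_{i}$.  Let $F^{j}$ be spanned by their images under operators
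of order at most $j$.  Then $G = \gr F$ is a finitely generated
$\Cl(X)$-graded $S'$-module.  So $\Ch(F)$ is $T$-stable, its coordinate
ring $C = S' / \sqrt{\Ann G}$ is graded, and $\Ch(F)^{\circ}$ is the
union of the open sets $\Spec C_{\sigma}$.

Filter $F_{\sigma,0}$ by the subspaces $(F^{j})_{\sigma,0}$.  By
exactness, the associated graded module is $G_{\sigma,0}$, and likewise
$\gr A_{\sigma,0} = S'_{\sigma,0}$.  Proposition~\ref{prop:chart}(2)
shows that this filtration is compatible with that of
$\cD(U_{\sigma})$, and that $S'_{\sigma,0}$ acts on $G_{\sigma,0}$
through a surjection onto $\gr \cD(U_{\sigma})$.  The filtration is
good, because the classes of the $t_{-\alpha_{i}} f_{i}$ generate
$G_{\sigma,0}$.  Since $G_{\sigma} = \bigoplus_{\alpha} t_{\alpha}
G_{\sigma,0}$, an element of $S'_{\sigma,0}$ acts nilpotently on
$G_{\sigma,0}$ exactly when it acts nilpotently on $G_{\sigma}$, that
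is, when its image in $C_{\sigma}$ is zero.  Hence the part of
$\Ch(\tF)$ over $U_{\sigma}$ is $\Spec C_{\sigma,0}$.

These identifications commute with passage to a face $\tau$.  By
\eqref{eqn:face}, the preimage of $\Spec C_{\tau,0}$ in $\Spec
C_{\sigma}$ is $\Spec C_{\tau}$.  The inclusions $C_{\sigma,0}
\subseteq C_{\sigma}$ therefore glue to an affine morphism
\[
\pi \colon \Ch(F)^{\circ} \longrightarrow \Ch(\tF)
\]
which is constant on $T$-orbits, and for which the structure sheaf of
the target is $(\pi_{*} \cO)^{T}$.  As $C_{\sigma}$ is free over
$C_{\sigma,0}$ on the $t_{\alpha}$, the morphism $\pi$ is faithfully
flat.  Being of finite type, it is open as well as surjective.

To finish, we show that $T$ acts simply transitively on each fibre.
Let $\chi, \chi' \colon C_{\sigma} \to k$ be points that agree on
$C_{\sigma,0}$, and put $\lambda(\alpha) = \chi'(t_{\alpha}) /
\chi(t_{\alpha})$.  Since $t_{\alpha} t_{\beta} t_{\alpha+\beta}^{-1}$
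has degree zero, $\lambda$ is a homomorphism $\Cl(X) \to k^{*}$.  Since
$C_{\sigma,\alpha} = t_{\alpha} C_{\sigma,0}$, it is the unique element
of $T$ carrying $\chi$ to $\chi'$.
\end{proof}

For the dimension formula we use Gelfand--Kirillov dimension, as
\cite{mstw} does, but we can dispense with the equidimensionality
theorem and the local cohomology used there.  For a module $E$ over a
$k$-algebra $B$, recall that
\[
\GK_{B} E = \sup_{V, E'} \; \limsup_{j \to \infty} \;
\log_{j} \dim_{k} (V^{j} E'),
\]
where $V \subseteq B$ and $E' \subseteq E$ run over finite-dimensional
subspaces with $1 \in V$.  It is immediate that this number does not
increase on passing to a submodule or a subalgebra, and that on a
finite direct sum it is the maximum over the summands.  We quote one
result, which played no part in the proofs of
Theorems~\ref{thm:main} and~\ref{thm:char}.

\begin{theorem*}[McConnell--Stafford {\cite[Section~1]{ms}}]
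Let $B$ be a $k$-algebra with an exhaustive filtration $B^{0} \subseteq
B^{1} \subseteq \dotsb$, whose terms may be infinite-dimensional, such
that $\gr B$ is a commutative domain finitely generated over $k$.  If
$E$ is a $B$-module with a good filtration, then $\GK_{B} E$ is the
dimension of the support of $\gr E$.
\end{theorem*}

\begin{theorem} \label{thm:dim}
Every nonzero finitely generated $F \in \Ml$ satisfies $\dim \tF \leq
\dim F - (d-n)$.  Equality holds if $F$ has no $\fb$-torsion.
\end{theorem}

\begin{proof}
We give the empty set dimension $-\infty$.  Every fibre of $\pi$ has
dimension $d-n$, so $\dim \tF = \dim \Ch(F)^{\circ} - (d-n)$.  This
gives the inequality.  If $F$ has no $\fb$-torsion, then it embeds in
$\bigoplus_{\sigma} F_{\sigma}$.  Each $F_{\sigma}$ has a good
filtration over $A_{\sigma}$ with associated graded module $(\gr
F)_{\sigma}$.  Applying the quoted theorem to $A$ and to each
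$A_{\sigma}$, we get
\[
\dim F = \GK_{A} F \leq \max_{\sigma \in \Delta} \, \GK_{A_{\sigma}}
F_{\sigma} = \dim \Ch(F)^{\circ},
\]
which is the reverse inequality.
\end{proof}

A finitely generated $A$-module is holonomic if its dimension is at
most $d$, and a coherent $\cD$-module is holonomic if its dimension is
at most $n$.

\begin{corollary}
The holonomic $\cD$-modules are, up to isomorphism, exactly the sheaves
$\tF$ with $F \in \Ml$ holonomic.
\end{corollary}

\begin{proof}
If $F$ is holonomic, then so is $\tF$, by the inequality in
Theorem~\ref{thm:dim}.  Conversely, Corollary~\ref{cor:coherent}
presents a holonomic $\cD$-module as $\tF$ with $F$ finitely generated
and without $\fb$-torsion.  The equality in Theorem~\ref{thm:dim} then
gives $\dim F \leq d$.
\end{proof}

\end{document}
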